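\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[prop]{Example}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}
\newcommand{\bt}{\mathbf t}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\rad}{\operatorname{rad}}

\begin{document}

\title[Amenable algebras of approximable operators]{Amenable algebras of approximable operators\\ outside Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Gifford, every amenable closed algebra of compact operators on a Hilbert space is similar to a $C^*$-algebra. We show that nothing of this kind holds on $\ell_p$ or $L_p$ for $1<p<\infty$, $p\ne2$: every closed algebra of compact operators with a bounded approximate identity is a corner of an amenable one. This comes from a general theorem on subalgebras of amenable algebras of operators, which also yields radical amenable algebras of compact operators on $\ell_p$ $(p\neq2)$ and on $c_0$. We further prove that a Banach space $X$ is isomorphic to a Hilbert space if and only if all amenable closed algebras of approximable operators on subquotients of $\ell_2(X)$ are semisimple.
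\end{abstract}

\maketitle

\section{Introduction}

A Banach algebra $A$ is \emph{amenable} when all bounded derivations from $A$ into dual Banach $A$-bimodules are inner. Johnson introduced the notion in \cite{J1}. In \cite{J2} he showed it to be equivalent to the existence of an \emph{approximate diagonal}, that is, a bounded net $(d_\alpha)$ in $A\widehat\otimes A$ such that
\[
a\cdot d_\alpha-d_\alpha\cdot a\to0\quad\text{and}\quad \pi(d_\alpha)a\to a\qquad(a\in A),
\]
where $\pi$ is the product map. If the net can be taken of bound $K$, then $A$ is \emph{$K$-amenable}.

In finite dimensions amenability means semisimplicity, and it forces a rigid structure in several other settings. An amenable uniform algebra consists of all continuous functions \cite{Sh}, and a commutative amenable algebra of Hilbert space operators is similar to a $C^*$-algebra \cite{MP}.

We ask what amenability means for a closed subalgebra of $\cA(X)$, the algebra of approximable operators on a Banach space $X$. Two cases have been studied in depth. The first is that of $\cA(X)$ itself. Gr{\o}nb{\ae}k, Johnson and Willis \cite{GJW} proved that it is amenable for all the classical spaces. Blanco and Gr{\o}nb{\ae}k \cite{BG} described its amenability by means of finite-dimensional tensors called generalized diagonals, and showed that it is not amenable for Tsirelson's space.

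The second case is that of a Hilbert space. Here Willis \cite{W} proved that a compact operator generating an amenable algebra is similar to a normal one. Gifford \cite{G} then proved that every amenable closed algebra of compact operators is similar to a $C^*$-algebra, and so is semisimple. On other Banach spaces Willis could not exclude even quasinilpotent generators, and he suggested that the approximation property was involved. That property does give Wedderburn-type results under extra hypotheses \cite{LW,LRRW}. Radical amenable Banach algebras were eventually constructed by Runde \cite{Ru} and Read \cite{Re}. However, we know of no earlier example of a non-semisimple amenable closed algebra of compact operators on a space with the approximation property.

We shall show that the dividing line is Hilbert space itself. Our main result, Theorem~\ref{main}, is the following. Let $C$ be an amenable closed algebra of operators on a Banach space $E$, and let $B$ be \emph{any} separable closed subalgebra containing a bounded approximate identity for $C$. If $p\ne2$, there is a block diagonal similarity $\Theta$, in general unbounded, such that the closure of $\Theta M_\infty(B)\Theta^{-1}$ in $\cB(\ell_p(E))$ is amenable. This algebra has $B$ as a corner and has the same lattice of closed ideals as $B$. It is radical if $B$ is, and it consists of approximable operators if $C$ does.

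It follows that on $\ell_p$ and $L_p$, $1<p<\infty$, $p\ne2$, the only restriction on a corner of an amenable algebra of compact operators is that it have a bounded approximate identity. For instance, the algebra generated by the Volterra operator is a corner of a radical amenable algebra of compact operators on $L_p$.

Our second result, Theorem~\ref{hilbert}, says that if $X$ is \emph{any} Banach space not isomorphic to a Hilbert space, then some subquotient of $\ell_2(X)$ carries a non-zero radical amenable algebra of approximable operators. Together with Gifford's theorem, this characterizes Hilbert space. The same method shows that every space $X$ with a shrinking basis is complemented in a subquotient $Y$ of $\ell_2(X)$ for which $\cA(Y)$ is amenable. Our algebras are non-commutative, so we do not settle Willis's question about a single generator.

Several ingredients have older sources. From \cite{BG} we take the idea of seeking a diagonal for an algebra among tensors that pass through a larger space. The use of Hadamard matrices to distinguish $\ell_p$ from $\ell_2$ goes back to Sobczyk \cite{So}. Tensors of trace one that are close in the projective norm are familiar from the work of Enflo \cite{E} and Davie \cite{D}. Unbounded similarities were used by Phillips \cite{Ph} to destroy amenability, whereas here they create it.

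Section~2 fixes notation and records two elementary lemmas. In Section~3 we turn an approximate diagonal of an algebra into approximate generalized diagonals for an arbitrary subalgebra. The main theorem and its consequences are proved in Section~4. Section~5 contains the characterization of Hilbert space.

\section{Preliminaries}

Scalars are complex. For $1\le p\le\infty$ we denote the conjugate exponent by $p'$. As in \cite{BG}, the symbols $\ell_\infty$ and $\ell_\infty(E)$ stand for $c_0$ and $c_0(E)$. We abbreviate `bounded (two-sided) approximate identity' to BAI, and write $\rad A$ for the Jacobson radical of $A$. A bounded net in $\cA(X)$ is a BAI for $\cA(X)$ exactly when it and the net of adjoints converge strongly to the identity.

Let $D$ be a subalgebra of $\cB(E)$, and put $D^\#=D+\C I$. Once $p$ is fixed, a matrix in $M_{m,n}(D)$ is normed as an operator $\ell_p^n(E)\to\ell_p^m(E)$. Square matrices are extended by zeros, so that
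\[
D=M_1(D)\subset M_2(D)\subset\dots\subset M_\infty(D):=\bigcup\nolimits_nM_n(D)\subset\cB(\ell_p(E)).
\]
For a row $R=(r_j)$ and a column $S=(s_j)$ we have
\begin{equation}\label{rowcol}
\|R\|\le\big\|(\|r_j\|)\big\|_{p'},\qquad \|S\|\le\big\|(\|s_j\|)\big\|_p .
\end{equation}
For $w\in\ell_p^N$ and $w^*\in\ell_{p'}^N$, the Kronecker products satisfy
\begin{equation}\label{kron}
\|R\otimes w^*\|=\|R\|\|w^*\|,\qquad\|S\otimes w\|=\|S\|\|w\|.
\end{equation}

A \emph{corner} of a closed algebra $A\subset\cB(Y)$ is a subalgebra $PAP$, where $P\in\cB(Y)$ is a projection with $PA\cup AP\subset A$. If $(a_\alpha)$ is a BAI for $A$, then $(Pa_\alpha P)$ is one for $PAP$. In particular, corners of amenable algebras have BAIs.

If $\cR$ and $\cS$ are linear spaces of operators, the projective norm $\|\cdot\|_\wedge$ of an element of $\cR\otimes\cS$ is always computed from representations \emph{with factors in $\cR$ and $\cS$}. It may be much larger than the norm computed in the ambient spaces of operators, and this is the main difficulty we have to face.

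Part $(a)$ of the first lemma is proved as in \cite[Section~3]{BG}.

\begin{lem}\label{matrices}
Let $D\subset\cB(E)$ be a $K$-amenable closed algebra containing $I$.
\begin{enumerate}
\item[$(a)$] $M_n(D)$ is $K$-amenable for every $n$.
\item[$(b)$] For every finite set $F\subset D$ and every $\eps>0$ there is $d\in D\otimes D$ with $\pi(d)=I$, $\|d\|_\wedge<K+\eps$ and $\|bd-db\|_\wedge<\eps$ $(b\in F)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G$ be the group of signed permutation matrices of order $n$. The map
\[
r\otimes s\mapsto|G|^{-1}\sum\nolimits_{h\in G}(h\otimes r)\otimes(h^{-1}\otimes s)
\]
is a contractive $D$-bimodule map, where $b\in D$ acts as $I_n\otimes b$. It respects products, and its values commute with scalar matrices because $G$ spans $M_n(\C)$. So it takes an approximate diagonal for $D$ to one for $M_n(D)$. For $(b)$, take an approximate diagonal $(d_\alpha)$ of bound $K$ in $D\otimes D$, and let $d=d_\alpha+(I-\pi(d_\alpha))\otimes I$ with $\alpha$ large.
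\end{proof}

Both of our constructions end with the following criterion.

\begin{lem}\label{criterion}
Let $A\subset\cB(Y)$ be a closed algebra, and let $F_1\subset F_2\subset\cdots$ be finite sets whose union is dense in $A$. Suppose that for each $n$ we are given a subalgebra $A_n\subset A$ containing $F_n$, and linear spaces $\cR_n,\cS_n\subset\cB(Y)$ with
\[
A_n\cR_n\subset\cR_n\cap A,\qquad \cS_nA_n\subset\cS_n\cap A.
\]
Suppose also that $u_n\in A_n$ and $\Delta_n\in\cR_n\otimes\cS_n$ satisfy $\pi(\Delta_n)u_n=u_n$ and
\[
\|u_nb-b\|,\ \|bu_n-b\|,\ \|b\Delta_n-\Delta_nb\|_\wedge\le1/n\qquad(b\in F_n).
\]
If $\limsup\|u_n\|\le\lambda$ and $\limsup\|\Delta_n\|_\wedge\le K$, then $A$ is $\lambda^2K$-amenable.
\end{lem}

\begin{proof}
For $v,v'\in A_n$, the map $R\otimes S\mapsto vR\otimes Sv'$ sends $\cR_n\otimes\cS_n$ into $A\widehat\otimes A$ and has norm at most $\|v\|\|v'\|$. Put $d_n=u_n\Delta_nu_n$. Then $\limsup\|d_n\|_\wedge\le\lambda^2K$ and $\pi(d_n)=u_n^2$. For $b\in F_n$,
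\[
bd_n-d_nb=u_n(b\Delta_n-\Delta_nb)u_n+(bu_n-u_nb)\Delta_nu_n+u_n\Delta_n(bu_n-u_nb).
\]
Hence $(d_n)$ is an approximate diagonal. Multiplying by scalars tending to $1$ gives the stated bound.
\end{proof}

\section{Generalized diagonals for subalgebras}

Throughout this section $1\le p\le\infty$ and $p\ne2$. We fix a closed algebra $D\subset\cB(E)$ and a subalgebra $B\subset D$ with $I\in B$. For $g\in GL_m(D)$ set
\[
\cR_g=M_{1,m}(B)\,g^{-1},\qquad \cS_g=g\,M_{m,1}(B),
\]
so that $\cR_g\cS_g\subset B$. When $D$ is amenable, we shall find a $g$ for which $\cR_g\otimes\cS_g$ contains a tensor of controlled norm that behaves like a diagonal for $B$.

The hypothesis $p\ne2$ is used only in the following lemma.

\begin{lem}\label{mixing}
Let $\Omega$ be a set whose cardinality is a power of two, and let $\eta>0$. There are $N\in\mathbb N$, a basis $(w_\gamma)_{\gamma\in\Gamma}$ of $\ell_p^N$ whose biorthogonal functionals satisfy $\|w_\gamma^*\|\|w_\gamma\|=1$, and a partition $(\Gamma_k)_{k\in\Omega}$ of $\Gamma$ into non-empty sets, with the following property. Put
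\[
\rho_k=|\Gamma_k|^{-1}\sum\nolimits_{\gamma\in\Gamma_k}w_\gamma^*\otimes w_\gamma .
\]
Then for $k\ne l$ the projective norm of $\rho_k-\rho_l$ in
\[
\operatorname{span}\{w^*_\gamma:\gamma\in\Gamma_k\cup\Gamma_l\}\otimes\operatorname{span}\{w_\gamma:\gamma\in\Gamma_k\cup\Gamma_l\}
\]
is at most $\eta$.
\end{lem}

\begin{proof}
Let $U_1$ be the $4\times4$ matrix with $-1/2$ on the diagonal and $1/2$ elsewhere. The four Walsh vectors are eigenvectors of $U_1$, with eigenvalues $1,-1,-1,-1$. Put $U=U_1^{\otimes d}$ and $n=4^d$. The entries of $U$ are $\pm n^{-1/2}$. There is an orthogonal basis $v_1,\dots,v_n$ of vectors with entries $\pm1$ such that $Uv_j=(-1)^{q(j)}v_j$, where $q(j)\in\{0,1\}$. The biorthogonal functionals are $v_j^*=v_j/n$, so $\|v_j^*\|_{p'}\|v_j\|_p=1$. Expanding $U$ by columns or by rows, we find that in $\ell_{p'}^n\widehat\otimes\ell_p^n$,
\begin{equation}\label{flat}
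\Big\|\sum\nolimits_j(-1)^{q(j)}v_j^*\otimes v_j\Big\|_\wedge\le n\min\{n^{1/p-1/2},n^{1/p'-1/2}\}=n^{1-\theta},
\end{equation}
where $\theta=|1/p-1/2|>0$.

Identify $\Omega$ with a vector space over $\mathbb F_2$, and let $\Gamma=\Omega\times\{1,\dots,n\}^\Omega$. For $\gamma=(t,(j_a)_{a\in\Omega})$ put
\[
w_\gamma=e_t\otimes\bigotimes\nolimits_{a\in\Omega}v_{j_a}\in\ell_p^{|\Gamma|},\qquad\kappa(\gamma)=t+\sum\nolimits_{a\in\Omega}q(j_a)a\in\Omega .
\]
Then $\|w_\gamma^*\|\|w_\gamma\|=1$, and the sets $\Gamma_k=\kappa^{-1}(k)$ all have the same size.

Fix $k\ne l$ and let $a=k+l$. By a \emph{line} we mean a set of $n$ indices obtained by varying $j_a$ while all other coordinates stay fixed. On a line, $\kappa$ has the form $k_0+q(j_a)a$. Thus each line is contained in $\Gamma_k\cup\Gamma_l$ or is disjoint from it, and $\Gamma_k\cup\Gamma_l$ is a disjoint union of $2|\Gamma_k|/n$ lines.

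The contribution of one such line $L$ to $|\Gamma_k|(\rho_k-\rho_l)$ is, up to sign, the tensor in \eqref{flat}, tensored with a fixed functional and a fixed vector whose norms have product $1$. It therefore has projective norm at most $n^{1-\theta}$ in $\operatorname{span}\{w_\gamma^*:\gamma\in L\}\otimes\operatorname{span}\{w_\gamma:\gamma\in L\}$. Summing over the lines bounds the norm of $\rho_k-\rho_l$ by $2n^{-\theta}$, which is at most $\eta$ for large $d$.
\end{proof}

It is convenient to work first with something more flexible than an invertible matrix.

\begin{definition}
A \emph{frame} is a pair $f=(\bR,\bS)$, where $\bR\in M_{r,n}(D)$, $\bS\in M_{n,r}(D)$ and $\bR\bS\in M_r(B)$. We equip the $B$-bimodule $Z_f=M_{1,r}(B)\otimes M_{r,1}(B)$ with the product map $\pi_f(x\otimes y)=x\bR\bS y$ and the seminorm
\[
\|z\|_f=\inf\Big\{\sum\nolimits_i\|x_i\bR\|\|\bS y_i\|:z=\sum\nolimits_ix_i\otimes y_i\Big\}.
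\]
\end{definition}

\begin{lem}\label{tails}
Let $f$ be a frame, let $z_1,\dots,z_s\in Z_f$, and let $c_i>\|z_i\|_f$. There are an invertible matrix $g$ over $D$ and a $B$-bimodule map $\Psi:Z_f\to\cR_g\otimes\cS_g$ such that $\pi\circ\Psi=\pi_f$ and $\|\Psi(z_i)\|_\wedge<c_i$ $(1\le i\le s)$.
\end{lem}

\begin{proof}
For $\delta>0$ put
\[
\bR_\delta=\begin{pmatrix}\bR&\delta I_r&0\end{pmatrix},\quad
\bS_\delta=\begin{pmatrix}\bS\\0\\\delta I_r\end{pmatrix},\quad
g=\begin{pmatrix}I_n&0&\delta^{-1}\bS\\-\delta^{-1}\bR&I_r&0\\0&0&I_r\end{pmatrix}.
\]
The matrix $g$ is a product of two elementary block matrices, so it is invertible over $D$. Both $\bR_\delta g=(0,\delta I_r,\delta^{-1}\bR\bS)$ and $g^{-1}\bS_\delta=(0,0,\delta I_r)^{\mathsf T}$ have entries in $B$, and $\bR_\delta\bS_\delta=\bR\bS$. Hence $\Psi(x\otimes y)=x\bR_\delta\otimes\bS_\delta y$ defines a bimodule map into $\cR_g\otimes\cS_g$ with $\pi\circ\Psi=\pi_f$. As $\delta\to0$ we have $\|x\bR_\delta\|\to\|x\bR\|$ and $\|\bS_\delta y\|\to\|\bS y\|$. So the required inequalities hold for small $\delta$.
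\end{proof}

Fix $m\in\mathbb N$, and call a frame \emph{small} if its first matrix has size $2\times m$. Lemma~\ref{mixing} allows us to glue finitely many small frames along their overlaps.

\begin{lem}\label{gluing}
Let $\Omega$ be a finite non-empty set of small frames $k=(\bR_k,\bS_k)$, and let $\eta>0$. There are a frame $f$ and bilinear maps $\Phi_k:M_{1,2}(B)\times M_{2,1}(B)\to Z_f$ $(k\in\Omega)$ such that, with $R=x\bR_k$ and $S=\bS_ky$,
\begin{enumerate}
\item[(i)] $\Phi_k(bx,yb')=b\,\Phi_k(x,y)\,b'$ for $b,b'\in B$;
\item[(ii)] $\pi_f(\Phi_k(x,y))=RS$ and $\|\Phi_k(x,y)\|_f\le\|R\|\|S\|$;
\item[(iii)] if also $R=x'\bR_l$ and $S=\bS_ly'$, where $l\in\Omega$, then
\[
\|\Phi_k(x,y)-\Phi_l(x',y')\|_f\le\eta\|R\|\|S\|.
\]
\end{enumerate}
\end{lem}

\begin{proof}
By repeating frames we may suppose that $|\Omega|$ is a power of two. Apply Lemma~\ref{mixing}, and write $\kappa(\gamma)=k$ for $\gamma\in\Gamma_k$. Let $\bR$ have the block rows $\bR_{\kappa(\gamma)}\otimes w_\gamma^*$, and let $\bS$ have the block columns $\bS_{\kappa(\gamma)}\otimes w_\gamma$ $(\gamma\in\Gamma)$. By biorthogonality, $\bR\bS$ is block diagonal with blocks $\bR_{\kappa(\gamma)}\bS_{\kappa(\gamma)}$. So $f=(\bR,\bS)$ is a frame.

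Let $x^\gamma$ be the row with $x$ in block $\gamma$ and zeros elsewhere, and define the column $y^\gamma$ likewise. Put
\[
\Phi_k(x,y)=|\Gamma_k|^{-1}\sum\nolimits_{\gamma\in\Gamma_k}x^\gamma\otimes y^\gamma .
\]
For $\gamma\in\Gamma_k$ we have $x^\gamma\bR=R\otimes w_\gamma^*$ and $\bS y^\gamma=S\otimes w_\gamma$. Now (i) is clear, and (ii) follows from \eqref{kron}.

If $k=l$, the difference in (iii) is $\Phi_k(x-x',y)+\Phi_k(x',y-y')$, which has seminorm zero by (ii). Suppose that $k\ne l$. Define linear maps $\alpha$ and $\beta$ on the two spans in Lemma~\ref{mixing} by
\[
\alpha(w_\gamma^*)=x^\gamma,\ \ \beta(w_\gamma)=y^\gamma\quad(\gamma\in\Gamma_k),\qquad
\alpha(w_\gamma^*)=x'^{\gamma},\ \ \beta(w_\gamma)=y'^{\gamma}\quad(\gamma\in\Gamma_l).
\]
Then $\alpha(w^*)\bR=R\otimes w^*$ and $\bS\beta(w)=S\otimes w$ for \emph{all} $w^*$ and $w$ in these spans. The difference in (iii) equals $(\alpha\otimes\beta)(\rho_k-\rho_l)$, so the estimate follows from \eqref{kron} and Lemma~\ref{mixing}.
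\end{proof}

We pass to a limit in order to make (iii) exact. Direct the pairs $\omega=(\Omega,\eta)$ by letting $\Omega$ increase and $\eta$ decrease. For each $\omega$ choose $f(\omega)$ and $\Phi_k^\omega$ as in Lemma~\ref{gluing}, and put $\Phi_k^\omega=0$ if $k\notin\Omega$. Give the space of bounded families $(z_\omega)$, $z_\omega\in Z_{f(\omega)}$, the seminorm $\limsup_\omega\|z_\omega\|_{f(\omega)}$. Let $\cZ$ be its quotient by the null space. This is a normed $B$-bimodule.

Call $(R,S)\in M_{1,m}(D)\times M_{m,1}(D)$ \emph{admissible} if $RS\in B$. Every admissible pair can be written as $(x\bR_k,\bS_ky)$ for a small frame $k$. By (iii), the class of $(\Phi_k^\omega(x,y))_\omega$ in $\cZ$ depends only on $(R,S)$. We denote it by $[R,S]$. By (i) and (ii),
\[
[bR,Sb']=b[R,S]b'\quad(b,b'\in B),\qquad\|[R,S]\|\le\|R\|\|S\|.
\]
Moreover, $[R,S]$ is linear in each variable separately, as long as the pairs involved are admissible. Indeed, two admissible pairs $(R,S)$ and $(R',S)$ come from a single small frame, namely the one with rows $R,R'$ and columns $S,0$. The other variable is treated in the same way.

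Let $G$ be the finite group of $m\times m$ monomial matrices whose non-zero entries lie in $\{\pm1,\pm i\}$. It acts isometrically on $\ell_p^m(E)$. Put
\[
\langle R,S\rangle=|G|^{-1}\sum\nolimits_{h\in G}[Rh^{-1},hS].
\]
This symbol has all the properties just listed, and in addition
\begin{equation}\label{inv}
\langle Rh^{-1},hS\rangle=\langle R,S\rangle\qquad(h\in G).
\end{equation}

A \emph{list} is a finite sequence $\bt=((r_j,s_j))_j$ in $D\times D$. It \emph{represents} the tensor $\sum_jr_j\otimes s_j$, and it is \emph{admissible} if $\sum_jr_js_j\in B$. After padding with zeros, an admissible list of length at most $m$ gives an admissible pair $R=(r_j)$, $S=(s_j)$. We then write $\langle\bt\rangle=\langle R,S\rangle$. By \eqref{inv}, the order of the terms is immaterial.

\begin{lem}\label{lists}
Let $\bt$ and $\bt'$ be admissible lists. For all $m$ larger than a number depending only on these lists, the following hold.
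\begin{enumerate}
\item[$(a)$] Their concatenation satisfies $\langle\bt,\bt'\rangle=\langle\bt\rangle+\langle\bt'\rangle$.
\item[$(b)$] If they represent the same element of $D\otimes D$, then $\langle\bt\rangle=\langle\bt'\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
We establish three rules for changing an admissible list without changing its symbol. We assume that $m\ge4$ and that at least two of the $m$ places are unused.

\emph{Rule 1: a term $(0,s)$ or $(r,0)$ may be deleted.} Suppose that $r_j=0$, and let $S'$ be a column supported in place $j$. Changing the sign in place $j$ fixes $R$ and negates $S'$. So $\langle R,S'\rangle=0$ by \eqref{inv}, and the rule follows by linearity. The other case is symmetric.

Part $(a)$ follows on splitting the row of the concatenation into its two parts and applying Rule~1 to each. We also note that
\begin{equation}\label{cancel}
\langle(r,s),(-r,s)\rangle=0=\langle(r,s),(r,-s)\rangle\qquad(r,s\in D).
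\end{equation}
Indeed, interchanging the two places fixes one of the row and the column and negates the other.

\emph{Rule 2: a term $(r+r',s)$ may be replaced by $(r,s),(r',s)$, and similarly in the second variable.} Insert the term $(0,s)$ after $(r+r',s)$. The two lists to be compared now have the same column. Their rows differ by $(r',-r')$ in these two places and agree elsewhere. By Rule~1 and \eqref{cancel}, their symbols are equal.

\emph{Rule 3: for $\zeta\in\C$, a term $(r,\zeta s)$ may be replaced by $(\zeta r,s)$.} Define
\[
\psi(\zeta)=\langle(\zeta r,s),(-r,\zeta s)\rangle\in\cZ .
\]
By Rule~2 and $(a)$, $\psi$ is additive. It is bounded on the unit disc, so it is real-linear. By \eqref{cancel}, $\psi(1)=0$. Applying \eqref{inv} with the factor $-i$ in the second place gives $\psi(i)=\langle(ir,s),(-ir,s)\rangle=0$. Thus $\psi=0$. By $(a)$ we may therefore append $(\zeta r,s),(-r,\zeta s)$ to the given list. Rules~2 and~1 then remove $(r,\zeta s)$ and $(-r,\zeta s)$.

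To prove $(b)$, choose a basis $a_1,\dots,a_n$ for the span of all first entries in $\bt$ and $\bt'$. If $\bt=((r_j,s_j))_j$ and $r_j=\sum_i\zeta_{ji}a_i$, the rules transform $\bt$ into the list $((a_i,\sum_j\zeta_{ji}s_j))_i$. This last list is determined by the tensor that $\bt$ represents, so $\bt'$ leads to the same one. All the intermediate lists are admissible, and their lengths do not depend on $m$.
\end{proof}

We can now prove the result announced at the start of the section.

\begin{prop}\label{key}
Suppose that $D$ is $K$-amenable. For every finite set $F\subset B$ and every $\eps>0$ there are an invertible matrix $g$ over $D$ and a tensor $\Delta\in\cR_g\otimes\cS_g$ such that
\[
\pi(\Delta)=I,\qquad\|\Delta\|_\wedge<K+\eps,\qquad\|b\Delta-\Delta b\|_\wedge<\eps\quad(b\in F).
\]
\end{prop}

\begin{proof}
A tensor in $D\otimes D$ of projective norm less than $c$ is represented by a list whose row and column satisfy $\|R\|\|S\|<c$. To see this, take a representation with $c_j=\|r_j\|\|s_j\|>0$ and $\sum_jc_j<c$. Rescale so that $\|r_j\|=c_j^{1/p'}$ and $\|s_j\|=c_j^{1/p}$, and use \eqref{rowcol}.

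Take $d$ as in Lemma~\ref{matrices}$(b)$. Represent it by a list $((r_j,s_j))_j$ with $\|R\|\|S\|<K+\eps$. For $b\in F$, represent $bd-db$ by a list $\bt_b$ with $\|R_b\|\|S_b\|<\eps$. These lists are admissible, because $\pi(d)=I$ and $\pi(bd-db)=0$. The lists $((br_j,s_j))_j$ and $((-r_j,s_jb))_j$ are admissible as well, and their concatenation represents $bd-db$.

Now choose $m$ so large that Lemma~\ref{lists} applies to all these lists. Then
\[
b\langle R,S\rangle-\langle R,S\rangle b=\langle bR,S\rangle+\langle-R,Sb\rangle=\langle\bt_b\rangle,
\]
and this element has norm less than $\eps$ in $\cZ$.

For each $h\in G$ write $(Rh^{-1},hS)=(x_h\bR_{k_h},\bS_{k_h}y_h)$, where $k_h$ is a small frame. The family $z_\omega=|G|^{-1}\sum_h\Phi^\omega_{k_h}(x_h,y_h)$ represents $\langle R,S\rangle$. For large $\omega$ we therefore have, with $f=f(\omega)$,
\[
\pi_f(z_\omega)=I,\qquad\|z_\omega\|_f<K+\eps,\qquad\|bz_\omega-z_\omega b\|_f<\eps\quad(b\in F).
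\]
Apply Lemma~\ref{tails} to $z_\omega$ and these commutators, and put $\Delta=\Psi(z_\omega)$.
\end{proof}

\section{Corners of amenable algebras}

Let $\Theta=\Theta_1\oplus\Theta_2\oplus\cdots$ be a block diagonal matrix with invertible finite blocks. Conjugation by $\Theta$ makes sense on finite matrices even when $\Theta$ is unbounded.

\begin{thm}\label{main}
Let $1\le p\le\infty$, $p\ne2$. Let $C\subset\cB(E)$ be an amenable closed algebra, and let $B\subset C$ be a separable closed subalgebra that contains a BAI for $C$. Then there is a block diagonal matrix $\Theta=\Theta_1\oplus\Theta_2\oplus\cdots$, with $\Theta_1=I\in GL_1(C^\#)$ and $\Theta_n\in GL_{m_n}(C^\#)$, such that the closure $A$ of $\Theta M_\infty(B)\Theta^{-1}$ in $\cB(\ell_p(E))$ has the following properties.
\begin{enumerate}
\item[$(a)$] $A$ is amenable. If the BAI has bound $\lambda$ and $C^\#$ is $K$-amenable, then $A$ is $\lambda^2K$-amenable.
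\item[$(b)$] $A\subset\overline{M_\infty(C)}$, and $B=PAP$ is a corner of $A$, where $P$ is the first coordinate projection.
\item[$(c)$] The map $J\mapsto PJP$ is an order isomorphism from the closed ideals of $A$ onto those of $B$, and it takes $\rad A$ to $\rad B$.
\end{enumerate}
\end{thm}

\begin{proof}
The algebra $C^\#$ is amenable because $C$ is. Let $K$ and $\lambda$ be as in $(a)$, and let $(v_\alpha)\subset B$ be the given BAI. Suppose that $\Theta_1,\dots,\Theta_n$ have been chosen. Let $T=\Theta_1\oplus\dots\oplus\Theta_n$ have order $N=N_n$, and put
\[
A_n=TM_N(B)T^{-1},\qquad A_n^+=TM_N(B^\#)T^{-1}.
\]
Choose a dense sequence in $A_n$. Let $F_n\subset A_n$ consist of the first $n$ terms of each of the sequences chosen in $A_1,\dots,A_n$.

For every $c\in C^\#$ we have $v_\alpha c-cv_\alpha\to0$. Consequently
\[
\|T(I_N\otimes v_\alpha)T^{-1}-I_N\otimes v_\alpha\|\to0 .
\]
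For large $\alpha$, the element $u_n=T(I_N\otimes v_\alpha)T^{-1}\in A_n$ thus satisfies $\|u_n\|\le\lambda+1/n$ and $\|u_nb-b\|,\|bu_n-b\|\le1/n$ $(b\in F_n)$.

By Lemma~\ref{matrices}$(a)$, we can apply Proposition~\ref{key} to the inclusion $A_n^+\subset M_N(C^\#)$ of algebras on $\ell_p^N(E)$, with $F=F_n$ and $\eps=1/n$. We obtain $g\in GL_{mN}(C^\#)$, for some $m$, and $\Delta_n\in\cR_g\otimes\cS_g$. Set $\Theta_{n+1}=g\,(I_m\otimes T)$. Then
\[
\cR_g=T\,M_{N,mN}(B^\#)\,\Theta_{n+1}^{-1},\qquad\cS_g=\Theta_{n+1}\,M_{mN,N}(B^\#)\,T^{-1}.
\]
These spaces are isometrically the two off-diagonal blocks of $A_{n+1}^+$ relative to $\ell_p^N(E)\oplus_p\ell_p^{mN}(E)$. We call these blocks $\cR_n$ and $\cS_n$. In particular, $A_n\cR_n\subset\cR_n\cap A_{n+1}$ and $\cS_nA_n\subset\cS_n\cap A_{n+1}$. Also $\pi(\Delta_n)$ is the projection $P_n$ onto the first $N_n$ coordinates.

This completes the induction. Since $A=\overline{\bigcup_nA_n}$, Lemma~\ref{criterion} gives $(a)$.

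As $C$ is an ideal of $C^\#$, we have $A_n\subset M_{N_n}(C)$. Each $P_n$ commutes with $\Theta$, and $A_n$ is closed. Hence $P_nA\cup AP_n\subset A$ and $P_nAP_n=A_n$. This proves $(b)$, since $P=P_1$.

Let $J$ be a closed ideal of $A$. Because $A$ has a BAI, $P_nJ\cup JP_n\subset J$. So $P_nJP_n=J\cap A_n$, and the union of these sets is dense in $J$. Because $B$ has a BAI, every closed ideal of $M_N(B)$ has the form $M_N(J_0)$, where $J_0$ is its upper left corner. It follows that $J$ is the closure of $\Theta M_\infty(J_0)\Theta^{-1}$, where $J_0=PJP$. Conversely, for every closed ideal $J_0$ of $B$, this closure is an ideal of $A$ with corner $J_0$.

Finally, $P(\rad A)P=B\cap\rad A$ is an ideal of $B$ consisting of quasinilpotents, so it lies in $\rad B$. If $b\in\rad B$ and $a\in A$, then $(ab)^{k+1}=ab\,((PaP)b)^k$. Thus $ab$ is quasinilpotent for every $a\in A$, and so $b\in\rad A$.
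\end{proof}

\begin{ex}
Take $E=\ell_p^2$, $C=M_2(\C)$ and $B=\C I+\C e_{12}$. We obtain a $1$-amenable closed algebra of compact operators on $\ell_p$ whose radical is non-zero and has square zero. By Gifford's theorem there is no such algebra on $\ell_2$, so Theorem~\ref{main} fails for $p=2$. The maps $a\mapsto P_naP_n$ show that both the algebra and its radical have the metric approximation property. Loy and Willis \cite{LW} proved, under additional hypotheses, that non-zero nilpotent ideals of amenable algebras fail the approximation property. This example shows that some such hypothesis is needed.
\end{ex}

On reflexive spaces with amenable $\cA(X)$ we can say exactly which algebras occur as corners.

\begin{cor}\label{corners}
Let $X$ be a separable reflexive space such that $\cA(X)$ is amenable, and let $p\ne2$. A closed subalgebra $B$ of $\cA(X)$ is a corner of an amenable closed subalgebra of $\cA(\ell_p(X))$ if and only if $B$ has a BAI.
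\end{cor}

\begin{proof}
Necessity was noted in Section~2. Conversely, let $(u_\alpha)$ be a BAI for $B$, and let $Q$ be a cluster point of it in the weak operator topology. Then $Qb=bQ=b$ for $b\in B$. The range of $Q$ lies in the closed span of $BX$, on which $u_\alpha\to I$ strongly. So $Q$ is a projection and $u_\alpha=u_\alpha Q\to Q$ strongly. By reflexivity the same argument gives $u_\alpha^*\to Q^*$ strongly.

Let $(v_\beta)$ be a BAI for $\cA(X)$. The separable closed algebra
\[
\widetilde B=B+(I-Q)\cA(X)(I-Q)
\]
contains the net $u_\alpha+(I-Q)v_\beta(I-Q)$, which is a BAI for $\cA(X)$. Apply Theorem~\ref{main} to $\widetilde B\subset\cA(X)$, and regard $Q$ as acting on the first coordinate. Since $\Theta_1=I$, we have $QA\cup AQ\subset A$, and $QAQ=Q\widetilde BQ=B$.
\end{proof}

The corollary applies to $X=\ell_p$ and $X=L_p[0,1]$ for $1<p<\infty$, $p\ne2$. For these spaces $\cA(X)$ is amenable \cite[Theorems~4.2 and~4.7]{GJW}, and $\ell_p(X)$ is isometric to $X$.

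\begin{ex}
Let $1<p<\infty$, $p\ne2$, and let $B$ be the closed algebra generated by the Volterra operator on $L_p[0,1]$. It is a radical algebra of compact operators and contains convolution by every function in $L_1[0,1]$. The convolutions by $n\mathbf 1_{[0,1/n]}$ form a BAI for $\cA(L_p)$. By Theorem~\ref{main}, $B$ is a corner of a radical amenable algebra of compact operators on $\ell_p(L_p)\cong L_p$.
\end{ex}

To obtain radical examples on sequence spaces we need a substitute for the Volterra operator.

\begin{lem}\label{nil}
There is an absolute constant $c$ with the following property. Let $1\le p\le\infty$, let $B\subset\cB(E)$ be a nilpotent algebra, and let $\eps>0$. There are $m\ge2$, a nilpotent algebra $B'\subset\cB(\ell_p^m(E))$ containing $B$, and $u\in B'$ such that
\[
\|u\|\le c,\qquad\|uP-P\|\le\eps,\qquad\|Pu-P\|\le\eps,
\]
where $P$ is the first coordinate projection.
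\end{lem}

\begin{proof}
Let $\sigma$ be the nilpotent forward shift on $\ell_p^m$, and let $\varphi_j=\min\{j-1,m-j\}/m$. Define a column $w=m^{-1/p}\varphi$ and a row $w^*=m^{1/p}\|\varphi\|_2^{-2}\varphi^{\mathsf T}$. Then $w^*w=1$ and $e_1^*w=w^*e_1=0$. Since $\|\varphi\|_2^2/m\to1/12$, we have $\|w\|_p\le1$ and $\|w^*\|_{p'}\le7$ for large $m$. Also $\|\sigma w-w\|_p$ and $\|w^*\sigma-w^*\|_{p'}$ tend to zero as $m\to\infty$.

The matrix $\tau=I-(e_1-w)(e_1^*-w^*)$ satisfies $\tau^2=I$, $\tau e_1=w$, $e_1^*\tau=w^*$ and $\|\tau\otimes I_E\|\le17$. So $t=\tau\sigma\tau$ is nilpotent, and
\[
te_1-e_1=\tau(\sigma w-w),\qquad e_1^*t-e_1^*=(w^*\sigma-w^*)\tau .
\]
For large $m$, the operator $u=t\otimes I_E$ satisfies the three estimates with $c=17^2$. Take $B'=M_m(B)+\operatorname{span}\{u,u^2,\dots\}$. This algebra is nilpotent, because $M_m(B)$ is a nilpotent ideal with nilpotent quotient.
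\end{proof}

A norm limit of nilpotent finite-rank operators is quasinilpotent. Indeed, a non-zero point of its spectrum would be isolated, and the Riesz projection would force nearby operators to have non-zero spectrum. Hence the closure of an increasing union of nilpotent algebras of finite-rank operators is radical.

\begin{cor}\label{radical}
Let $X$ contain a complemented copy of $c_0$, or of $\ell_p$ for some $1\le p<\infty$ with $p\ne2$. Then $\cA(X)$ has a non-zero closed subalgebra that is both amenable and radical.
\end{cor}

\begin{proof}
It suffices to treat $X=\ell_p$, where $1\le p\le\infty$ and $p\ne2$. Start with the zero algebra on $\C$, and apply Lemma~\ref{nil} repeatedly with $\eps\to0$. The closure $B$ of the union of the resulting algebras is a separable radical subalgebra of $C=\overline{M_\infty(\C)}\subset\cA(\ell_p)$. The successive elements $u$ form a BAI for $C$. The algebra $C$ is amenable, since the algebras $M_n(\C)$ are $1$-amenable. Now apply Theorem~\ref{main}.
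\end{proof}

Theorem~\ref{main} is not restricted to compact operators. The following should be compared with the theorem of \cite{Sh} quoted in the introduction.

\begin{cor}
Let $p\ne2$. Every separable uniform algebra is isometrically a corner of an amenable closed subalgebra of $\cB(\ell_p)$. Every separable Banach space is isomorphic to a complemented subspace of such an algebra.
\end{cor}

\begin{proof}
For a compact metric space $\Omega$, represent the amenable algebra $C(\Omega)$ diagonally on $\ell_p$ by evaluation along a dense sequence. The first assertion is then a case of Theorem~\ref{main}. For the second, realize the given space as a closed subspace $Z$ of $C[0,1]$, and take $C=M_2(C[0,1])$ and $B=\C I+e_{12}\otimes Z$.
\end{proof}

\section{A characterization of Hilbert space}

A \emph{subquotient} of a Banach space is a quotient of one of its closed subspaces. If subquotients are allowed, the condition $p\ne2$ can be replaced by an arbitrary failure of Hilbertian geometry. Until the end of Proposition~\ref{key2}, we fix a Banach space $X$ that is not isomorphic to a Hilbert space.

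Let $\cQ$ be the class of finite-dimensional spaces isometric to subquotients of $\ell_2(X)$. It is closed under subspaces, quotients and finite $\ell_2$-sums. A countable $\ell_2$-sum of members of $\cQ$ is again a subquotient of $\ell_2(X)$.

For $E\in\cQ$ and a finite matrix $M=(M_{ij})$ with entries in $\cB(E)$, define
\[
\gamma(M)=\inf\ \max\nolimits_i\|R_i\|\,\max\nolimits_j\|S_j\|.
\]
The infimum is over all $Z\in\cQ$ and all operators $S_j:E\to Z$ and $R_i:Z\to E$ with $M_{ij}=R_iS_j$. Scalar matrices correspond to $E=\C$. Taking $\ell_2$-sums of factorizations in which the two maxima are equal shows that $\gamma$ is subadditive. It is unchanged when zero rows or columns are added.

If $V$ is a scalar matrix, $U$ is a unitary matrix and $b\in\cB(E)$ has nuclear norm $\nu(b)$, then
\begin{equation}\label{gamma}
\gamma(V\otimes U)\le\gamma(V),\qquad\gamma(V\otimes b)\le\nu(b)\gamma(V).
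\end{equation}
For the first inequality, pass from $Z$ to $\ell_2^n(Z)$, tensoring the vectors with the columns of $U$ and the functionals with the coordinate functionals. The second is clear when $b$ has rank one, and follows in general by subadditivity.

For $n=2^d$, let $H$ be the Walsh matrix $H_{ab}=n^{-1/2}(-1)^{a\cdot b}$ $(a,b\in\mathbb F_2^d)$. It is a unitary involution.

\begin{lem}\label{walsh}
For every $\delta>0$ there is $d$ such that $\gamma(H)<\delta$.
\end{lem}

\begin{proof}
Suppose that the norms of $H\otimes I_X$ on $\ell_2^n(X)$ were bounded in $d$. These operators are involutions, so they would also be uniformly bounded below. Applying them to vectors supported on the standard basis of $\mathbb F_2^d$, we would find that the average of $\|\sum_i\pm x_i\|^2$ is uniformly equivalent to $\sum_i\|x_i\|^2$. By Kwapie\'n's theorem \cite{K}, $X$ would then be isomorphic to a Hilbert space.

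So there are $d$, a number $\Lambda>1/\delta$, and vectors $f\in\ell_2^n(X)$ and $g\in\ell_2^n(X^*)$, both of norm $\sqrt n$, such that $\sum_{a,b}H_{ab}\,g_a(f_b)=\Lambda n$. Give $\mathbb F_2^d\times\mathbb F_2^d$ the uniform probability measure, and for $i,j\in\mathbb F_2^d$ define
\[
x_j(a,b)=(-1)^{a\cdot(b+j)}f_{b+j},\qquad x_i^*(a,b)=(-1)^{i\cdot b}g_{a+i}.
\]
These are unit vectors of $L_2(X)$ and $L_2(X^*)$ respectively. In $\mathbb F_2$ we have $a\cdot(b+j)+i\cdot b=(a+i)\cdot(b+j)+i\cdot j$. Therefore
\[
\langle x_i^*,x_j\rangle=(-1)^{i\cdot j}n^{-2}\sum\nolimits_{a,b}(-1)^{a\cdot b}g_a(f_b)=\Lambda H_{ij}.
\]
The span of the $x_j$ belongs to $\cQ$, so $\gamma(H)\le1/\Lambda$.
\end{proof}

The next result takes the place of Proposition~\ref{key}. Instead of twisting the algebra, we change the norm of the space.

\begin{prop}\label{key2}
Let $E\in\cQ$, let $B\subset\cB(E)$ be a subalgebra containing $I$, let $F\subset B$ be finite, and let $\eps>0$. There are $N\in\mathbb N$ and a norm on $E^N$, making it a member of $\cQ$, with the following property. Give $\cR=M_{1,N}(B)$ and $\cS=M_{N,1}(B)$ the operator norms determined by this norm. Then there is $\Delta\in\cR\otimes\cS$ with
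\[
\pi(\Delta)=I,\qquad\|\Delta\|_\wedge\le1+\eps,\qquad\|b\Delta-\Delta b\|_\wedge\le\eps\quad(b\in F).
\]
\end{prop}

\begin{proof}
Write $F=\{b_1,\dots,b_s\}$, and choose $L\geq1$ with $(1+\eps)L^{-2}\le\eps$. Let $\delta>0$, to be specified below. Take $H$, of order $n$, from Lemma~\ref{walsh}. Put $N=n^{2s+1}$, and let $H_0,\dots,H_{2s}$ be copies of $H$ acting on the different factors of $\C^N=(\C^n)^{\otimes(2s+1)}$. They are commuting involutions. By \eqref{gamma}, the product $V$ of any non-empty set of them satisfies $\gamma(V)<\delta$.

For $1\le t\le2s$ put $c_t=b_{\lceil t/2\rceil}$, and define elements of $M_N(B)$ by
\[
\bR_t=H_t\otimes c_t+(-1)^tH_0H_t\otimes I,\qquad
\bS_t=H_t\otimes I-(-1)^tH_0H_t\otimes c_t .
\]
Let $\bR_0=\bS_0$ be the identity matrix. Denote the rows of $\bR_t$ by $R_{t,j}$ and the columns of $\bS_t$ by $S_{t,j}$. Set
\[
\Delta=N^{-1}\sum\nolimits_jR_{0,j}\otimes S_{0,j},
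\]
so that $\pi(\Delta)=I$.

Identify $\cR\otimes\cS$ with $M_N(\C)\otimes B\otimes B$, in such a way that the sum over $j$ of the $j$th row of $V$ tensored with the $j$th column of $V'$ corresponds to $V'V$. For $t\ge1$ we then have
\[
\sum\nolimits_jR_{t,j}\otimes S_{t,j}=I_N\otimes(c_t\otimes I-I\otimes c_t)+(-1)^tH_0\otimes(I\otimes I-c_t\otimes c_t).
\]
Adding these identities for $t=2i-1$ and $t=2i$ gives
\begin{equation}\label{comm}
b_i\Delta-\Delta b_i=\frac1{2N}\sum_{t=2i-1}^{2i}\ \sum_{j=1}^NR_{t,j}\otimes S_{t,j}.
\end{equation}
It remains to find a norm in which the factors on the right are small.

Let $(R_\mu)$ be the family of all rows of $\bR_0,L\bR_1,\dots,L\bR_{2s}$, and let $(S_\xi)$ be the family of all columns of $\bS_0,L\bS_1,\dots,L\bS_{2s}$. Consider the matrix $M=(R_\mu S_\xi)$. Its block $\bR_0\bS_0$ is the identity, and $\gamma(\bR_0\bS_0)\le1$ by factorization through $\ell_2^N(E)$.

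Every other block is $L$ or $L^2$ times a sum of at most four terms $\pm V\otimes c$. Here $V$ is the product of a non-empty set of the $H_t$, and $c$ is a product of two elements of $F\cup\{I\}$. For $\bR_t\bS_{t'}$ with $t\ne t'$ this is immediate. For $t=t'\ge1$ it holds because the remaining terms cancel:
\[
\bR_t\bS_t=(-1)^tH_0\otimes(I-c_t^2).
\]
By \eqref{gamma}, $\gamma(M)\le1+C_0\delta$, where $C_0$ depends only on $E$, $F$ and $L$. Choose $\delta$ so that $C_0\delta<\eps$.

We obtain $Z\in\cQ$ and operators $\widetilde S_\xi:E\to Z$ and $\widetilde R_\mu:Z\to E$, all of norm at most $\sqrt{1+\eps}$, with $\widetilde R_\mu\widetilde S_\xi=R_\mu S_\xi$. We may assume that the ranges of the $\widetilde S_\xi$ span $Z$. Define $Q:Z\to E^N$ by taking as its coordinates the operators $\widetilde R_\mu$ that correspond to the rows of $\bR_0$. Then $Q\widetilde S_\xi=S_\xi$ for every $\xi$, and in particular $Q$ is onto. Also $R_\mu Q=\widetilde R_\mu$, since the two sides agree on the range of each $\widetilde S_\xi$.

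Give $E^N$ the quotient norm induced by $Q$. Then $E^N\in\cQ$, and all the $R_\mu$ and $S_\xi$ have norm at most $\sqrt{1+\eps}$. Hence $\|\Delta\|_\wedge\le1+\eps$, and \eqref{comm} gives $\|b_i\Delta-\Delta b_i\|_\wedge\le(1+\eps)L^{-2}\le\eps$.
\end{proof}

\begin{thm}\label{hilbert}
For a Banach space $X$ the following are equivalent.
\begin{enumerate}
\item[$(a)$] $X$ is isomorphic to a Hilbert space.
\item[$(b)$] For every subquotient $Y$ of $\ell_2(X)$, every amenable closed subalgebra of $\cA(Y)$ is semisimple.
\item[$(c)$] If a subquotient $Y$ of $\ell_2(X)$ is an $\ell_2$-sum of finite-dimensional spaces, then $\cA(Y)$ has no non-zero closed subalgebra that is amenable and radical.
\end{enumerate}
\end{thm}

\begin{proof}
If $(a)$ holds, every subquotient of $\ell_2(X)$ is isomorphic to a Hilbert space. Then $(b)$ follows from Gifford's theorem \cite{G}, as stated in the introduction. Clearly $(b)$ implies $(c)$.

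Suppose that $(a)$ fails. We construct spaces $E_n\in\cQ$, each an $\ell_2$-summand of the next, and increasing nilpotent algebras $B_n\subset\cB(E_n)$. Operators are extended by zero on the new summands. Start with $E_1=\ell_2^2$ and $B_1=\C e_{12}$.

Given $E_n$ and $B_n$, choose a dense sequence in $B_n$. Let $F_n$ consist of the first $n$ terms of each of the sequences chosen so far. Lemma~\ref{nil}, with $p=2$, gives a space $E_n'=\ell_2^m(E_n)\in\cQ$, a nilpotent algebra $A_n\subset\cB(E_n')$ containing $B_n$, and an element $u_n\in A_n$ with
\[
\|u_n\|\le c,\qquad\|u_nb-b\|,\ \|bu_n-b\|\le1/n\quad(b\in F_n).
\]
Apply Proposition~\ref{key2} to $E_n'$, $A_n^\#$, $F_n$ and $\eps=1/n$. This gives a norm on $(E_n')^N$, spaces $\cR_n$ and $\cS_n$, and a tensor $\Delta_n$. Put
\[
E_{n+1}=E_n'\oplus_2(E_n')^N,\qquad B_{n+1}=M_{N+1}(A_n),
\]
where the second summand carries the new norm. The algebra $B_{n+1}$ is nilpotent. If we regard $\cR_n$ and $\cS_n$ as off-diagonal blocks on $E_{n+1}$, then $A_n\cR_n\subset\cR_n\cap B_{n+1}$ and $\cS_nA_n\subset\cS_n\cap B_{n+1}$.

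The completion $Y$ of $\bigcup_nE_n$ is an $\ell_2$-sum of members of $\cQ$, so it is a subquotient of $\ell_2(X)$. The closure of $\bigcup_nB_n$ in $\cA(Y)$ is non-zero. It is radical by the observation preceding Corollary~\ref{radical}, and it is amenable by Lemma~\ref{criterion}. Thus $(c)$ fails.
\end{proof}

Proposition~\ref{key2} also has a consequence for the full algebra of approximable operators. For finite-dimensional spaces $E$ and $G$, a \emph{generalized diagonal} for $\cB(E)$ in the sense of \cite{BG} is a tensor $\Delta\in\cB(G,E)\otimes\cB(E,G)$ that commutes with $\cB(E)$ and satisfies $\pi(\Delta)=I$.

\begin{cor}\label{full}
Every Banach space $X$ with a shrinking finite-dimensional decomposition is $1$-complemented in a subquotient $Y$ of $\ell_2(X)$ such that $\cA(Y)$ is amenable.
\end{cor}

\begin{proof}
If $X$ is isomorphic to a Hilbert space, take $Y=X$. Otherwise let $E\in\cQ$, and let $(e_{kl})$ be matrix units for $\cB(E)$. Apply Proposition~\ref{key2} with $B=\cB(E)$ and $F=\{e_{kl}\}$. The tensor $\Delta'=\sum_ke_{k1}\Delta e_{1k}$ is a generalized diagonal, and
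\[
\Delta'-\Delta=\sum\nolimits_ke_{k1}(\Delta e_{1k}-e_{1k}\Delta).
\]
Taking $\eps$ small, we find $G(E)\in\cQ$ such that $\cB(G(E),E)\otimes\cB(E,G(E))$ contains a generalized diagonal of norm at most $2$.

Let $X_n$ be the sum of the first $n$ spaces of the decomposition. Define recursively
\[
E_n=X_n\oplus_2G_1\oplus_2\dots\oplus_2G_{n-1},\qquad G_n=G(E_n),
\]
and let $Y=X\oplus_2(\bigoplus_nG_n)_2$. The natural projections $P_n:Y\to E_n$ are uniformly bounded, and they and their adjoints converge strongly to the identity. Transfer the generalized diagonals to $\cA(Y)\widehat\otimes\cA(Y)$ by means of the natural inclusions and projections, as in \cite[Corollary~3.3]{BG}. We obtain a bounded sequence $(d_n)$ such that $\pi(d_n)=P_n$ and $d_n$ commutes with $P_n\cA(Y)P_n$. This is an approximate diagonal.
\end{proof}

Corollary~\ref{full} applies in particular to the convexified Tsirelson spaces, whose own algebras of approximable operators are not amenable \cite[Section~5]{BG}. Moreover, for $X=C[0,1]$ the class $\cQ$ contains every finite-dimensional space. The first paragraph of the proof therefore gives the absolute bound for generalized diagonals asked for in \cite[Section~3]{BG}. As explained there, this bound is equivalent to the amenability of $\cA(C_p)$ for Johnson's spaces $C_p$, $1<p<\infty$.

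\end{document}
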